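\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\dd}{\mathinner{.\,.}}

\begin{document}

\title{Incongruity-sensitive access without search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent
Some characters of a highly compressed string can be read much faster than the worst-case bounds suggest. Cicalese et al.\ recently proved this for parses in which no source overlaps a phrase more than $w^{O(1)}$ times its own length, where $w$ is the word size. A string $S$ with such a parse of $t$ phrases can be stored in $O(t)$ words so that $S[q]$ is returned in $O(h_q+\log_w \ell_q)$ time, where $h_q$ is the number of copies leading to $S[q]$ and $\ell_q$ is the length of the longest repeated substring containing it. Their proof combines biased search trees, fusion trees and a new distance-sensitive predecessor structure. In this paper we prove the same theorem in about a page, using only perfect hashing. We first show that one hash table finds the phrase containing a position in constant time, provided we guess the rough length of that phrase. We then show that, if the guesses start from the length of the previous phrase visited, few of them are wrong.
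\end{abstract}

\section{Introduction}
\label{sec:introduction}

Many data structures return individual characters of a highly compressed string without decompressing it, whether the string is stored as a grammar~\cite{BLRSSW15,GJL21}, a block tree~\cite{BCGGKNOPT21} or a restricted Lempel-Ziv parse~\cite{KS22,LMN24,BFHMP24,BG26}. Their worst-case query times are logarithmic or polylogarithmic in the length of the string, and lower bounds~\cite{VY13,DK26} leave little room below logarithmic time.

Those bounds need not be paid at every position, however. Cicalese et al.~\cite{CLGNPU26} showed that access can be faster for \emph{incongruous} characters, meaning those that lie in no long repeated substring. Their main theorem concerns \emph{contracting} parses, in which following a copy never leads to a much longer phrase. The difficulty is that after each copy we must find the phrase in which we have landed, and we cannot afford a general predecessor search every time. They solve this with a $w$-ary version of Bille et al.'s~\cite{BLRSSW15} interval-biased search trees, built from Gilbert-Moore codes~\cite{GM59}. They prove that the phrases inside any source are covered by a few deep subtrees, choose among those subtrees with fusion trees, and compact the tree to obtain linear space. To find the first phrase they also develop a $w$-ary version of Belazzougui et al.'s~\cite{BBV12} distance-sensitive predecessor structure. As far as we know, theirs is the only previous proof.

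In this paper we replace all of these components by a single constant-time test: does position $q$ lie in a phrase of roughly a given length and, if so, in which one? Phrases of similar length cannot crowd together, so the test needs only a hash table. We find every phrase, including the first, by trying lengths one after another.

The ingredients are familiar. Filing each object in a hashed grid whose cells match its size is the idea behind hierarchical spatial hashing, as in Mirtich's~\cite{Mir97} work on collision detection. Waldvogel et al.~\cite{WVTP01} search over lengths, with one hash lookup per length tried, to match IP prefixes. Tabulating answers at evenly spaced positions is standard, and Duyster and Kociumaka~\cite{DK26} use it to find a child in a long grammar rule. Finally, charging decreases in phrase length to earlier increases is the amortization of Cicalese et al., which goes back to the telescoping sums of Bille et al. Our contribution is to observe that these ideas are already enough for the whole theorem.

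In Section~\ref{sec:prelims} we define parses and state the result on perfect hashing that is our only outside tool. In Section~\ref{sec:parses} we state the theorem, describe the test and give the proof. We finish by noting that every proof of the theorem must provide a constant-time dictionary of some kind.

\section{Preliminaries for parses}
\label{sec:prelims}

Our setting is that of~\cite{CLGNPU26}. We write $[a,b)$ for the set of integers $\{a,\ldots,b-1\}$, and $S[1\dd n]$ is a string over an alphabet of size $\sigma\ge 2$. We work on a word RAM with words of $w\ge\max(2,\log_2 n)$ bits and measure space in words. We denote by $\ell_q$ the length of the longest substring that covers position $q$ and also occurs at another place in $S$, with $\ell_q=0$ if there is none. In time bounds, $\log_w x$ is taken to be $1$ whenever $x<w$.

A \emph{parse} is a factorization $S=B_1\cdots B_t$ into nonempty \emph{phrases}. We identify $B_i$ with the interval $[x_i,x_{i+1})$ of positions it occupies. A phrase is either \emph{explicit}, in which case it has $O(\log_\sigma n)$ characters and is stored in $O(1)$ words, or a \emph{copy}, in which case we store a position $p_i\ne x_i$ such that $B_i=S[p_i\dd p_i+|B_i|-1]$. The interval $[p_i,p_i+|B_i|)$ is the \emph{source} of $B_i$. It may lie on either side of $B_i$ and may overlap it. Since a copy is a repeated substring, the phrase $B$ containing position $q$ satisfies
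\begin{equation}
\label{eq:first}
|B|\le \ell_q \ \text{ if $B$ is a copy,}\qquad |B|=O(w) \ \text{ if $B$ is explicit.}
\end{equation}

For $q$ in a copy $B_i$, let $f(q)=p_i+q-x_i$, so that $S[f(q)]=S[q]$. We require that, for every $q$, the sequence $q,f(q),f^2(q),\ldots$ reaches an explicit phrase. The number of steps this takes is the \emph{height} $h_q$.

We use the static dictionary of Fredman, Koml\'os and Szemer\'edi~\cite{FKS84}: any $s$ distinct keys of $O(w)$ bits, each with $O(1)$ words of associated data, can be stored in $O(s)$ words so that, given a key, we can retrieve its data or report its absence in $O(1)$ worst-case time.

\section{Incongruity-sensitive access with contracting parses}
\label{sec:parses}

The class of parses and the theorem below are both due to Cicalese et al.

\begin{definition}
We call a parse \emph{$\alpha$-contracting} if, for every copy $B_i$, all the phrases that meet its source have length at most $\alpha|B_i|$.
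\end{definition}

\begin{theorem}[{\cite[Thm.~6]{CLGNPU26}}]
\label{thm:main}
Given an $\alpha$-contracting parse of $S[1\dd n]$ with $t$ phrases, where $\alpha\le w^{O(1)}$, we can store $S$ in $O(t)$ words so that any $S[q]$ can be returned in $O(h_q+\log_w\ell_q)$ time.
\end{theorem}

Let $d$ be the power of $2$ with $\sqrt{w}\le d<2\sqrt{w}$. The \emph{scale} of a phrase $B$ is the integer $k\ge 0$ such that $d^k\le |B|<d^{k+1}$. We first show that phrases are easy to find when we know their scales.

\begin{lemma}
\label{lem:test}
For any parse with $t$ phrases, $O(t)$ words suffice to support the following \emph{test} in $O(1)$ time: given a position $q$ and an integer $k$, return the index of the phrase containing $q$ if that phrase has scale $k$, and fail otherwise.
\end{lemma}

\begin{proof}
A \emph{$k$-cell} is an interval $[ad^k,(a+1)d^k)$ for an integer $a\ge 0$, so each $(k+1)$-cell consists of $d$ consecutive $k$-cells. We make two observations.
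\begin{enumerate}
\item[(i)] A phrase of scale $k$ meets at most two $(k+1)$-cells. If it met three, it would contain the middle one and have length at least $d^{k+1}$.
\item[(ii)] A $k$-cell meets at most two phrases of scale $k$. If it met three, the middle one would lie strictly inside the cell and have length less than $d^k$.
\end{enumerate}

We store $x_1,\ldots,x_{t+1}$. For every $k$ and every $(k+1)$-cell $C=[ad^{k+1},(a+1)d^{k+1})$ that meets a phrase of scale $k$, we put a record in a dictionary under the key $(k,a)$. The record holds
\begin{itemize}
\item the length of, and a pointer to, an array $L[1\dd |L|]$ listing the indices of the phrases of scale $k$ that meet $C$, from left to right; and
\item a table $T[0\dd d-1]$ giving, for each of the $d$ $k$-cells in $C$, the position in $L$ of the first listed phrase that meets it, or $0$ if there is none.
\end{itemize}
By (ii) we have $|L|\le 2d$, so $T$ takes $O(d\log d)\subseteq O(w)$ bits and can be packed into $O(1)$ words. By (i) the arrays have total length at most $2t$ and, as none is empty, there are at most $2t$ records. The space is therefore $O(t)$.

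A test fails at once if $k$ is negative or exceeds the largest scale in the parse, which we store. Otherwise we look up the key $(k,\lfloor q/d^{k+1}\rfloor)$ and read $r=T[\lfloor q/d^k\rfloor \bmod d]$, failing if the key is absent or $r=0$. By (ii), the only phrases of scale $k$ that can meet the $k$-cell containing $q$ are those with indices $L[r]$ and, if $r<|L|$, $L[r+1]$. We compare $q$ with their endpoints and return the one that contains $q$, or fail if neither does. Because $d$ is a power of $2$, the divisions are shifts, and the test takes $O(1)$ time.
\end{proof}

It remains to guess the scales, and we always start from the last one we saw.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We store the parse and the structure of Lemma~\ref{lem:test}, in $O(t)$ words. To access $S[q]$ we set $k\gets 0$ and proceed as follows:
\begin{enumerate}
\item Test $q$ at scales $k,\ k+1,\ k-1,\ k+2,\ k-2,\ldots$ until a test returns an index $i$, and set $k$ to the scale that succeeded.
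\item If $B_i$ is explicit, output $B_i[q-x_i+1]$ and stop.
\item Otherwise set $q\gets p_i+q-x_i$ and go to step 1.
\end{enumerate}
Step 1 always finds the phrase containing the current position, and step 3 applies $f$, so the output is correct. The running time is proportional to the number of tests.

Let $q$ again denote the original query. For $0\le j\le h_q$, let $k_j$ be the scale of the phrase containing $f^j(q)$, and let $k_{-1}=0$. Step 1 finds that phrase with at most $2|k_j-k_{j-1}|+1$ tests.

Since $\alpha\le w^{O(1)}$ and $d\ge\sqrt{w}$, there is an integer constant $c\ge 0$ with $\alpha\le d^c$. For $j\ge 1$, position $f^j(q)$ lies in the source of a phrase of length less than $d^{k_{j-1}+1}$. The parse is $\alpha$-contracting, so the phrase containing $f^j(q)$ has length less than $d^{k_{j-1}+1+c}$, which means $k_j\le k_{j-1}+c$.

The increases in the sequence $k_{-1},k_0,\ldots,k_{h_q}$ thus add up to at most $k_0+ch_q$. The sequence starts at $0$ and ends at a nonnegative value, so its decreases add up to no more than its increases. The number of tests is therefore at most
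\[
\sum_{j=0}^{h_q}\bigl(2|k_j-k_{j-1}|+1\bigr)\ \le\ 4(k_0+ch_q)+h_q+1 .
\]
Finally, (\ref{eq:first}) and $d\ge\sqrt{w}$ give $k_0=O(\log_w\ell_q)$, so this is $O(h_q+\log_w\ell_q)$.
\end{proof}

Neither the data structure nor the query procedure depends on $\alpha$. For arbitrary $\alpha$ we can take $c=O(\log_w\alpha)$ in the proof and obtain $O(h_q\log_w\alpha+\log_w\ell_q)$ time, the same dependence as in the analysis of Cicalese et al. Their bound for general bidirectional parses~\cite[Cor.~12]{CLGNPU26} uses Theorem~\ref{thm:main} only through its statement, so it too can do without the search trees. We have not reproved their results on distance-sensitive predecessor search and on balancing run-length grammars, which are of separate interest and are not needed here.

The one tool we kept cannot be avoided, because Theorem~\ref{thm:main} itself implies a linear-space dictionary with constant-time membership queries. Given a nonempty set $X$ of positions, let $S$ have a different nonzero letter at each position of $X$ and $0$ everywhere else. Make each nonzero letter, and the first $0$ of each maximal run of $0$s, an explicit phrase. Make the rest of each run, if there is any, a single phrase copied from one position to its left. This parse is $1$-contracting and has at most $3|X|+2$ phrases, and $h_q=\ell_q=0$ for every $q\in X$. Hence $q\in X$ if and only if the access to $S[q]$ returns a nonzero letter within a fixed constant number of steps.

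\begin{thebibliography}{99}

\bibitem{BFHMP24}
H.~Bannai, M.~Funakoshi, D.~Hendrian, M.~Matsuda and S.~J. Puglisi.
Height-bounded Lempel-Ziv encodings.
In \emph{Proc.\ ESA}, 2024.

\bibitem{BBV12}
D.~Belazzougui, P.~Boldi and S.~Vigna.
Predecessor search with distance-sensitive query time.
arXiv:1209.5441, 2012.

\bibitem{BCGGKNOPT21}
D.~Belazzougui, M.~C\'aceres, T.~Gagie, P.~Gawrychowski, J.~K\"arkk\"ainen, G.~Navarro, A.~Ord\'o\~nez, S.~J. Puglisi and Y.~Tabei.
Block trees.
\emph{Journal of Computer and System Sciences}, 117:1--22, 2021.

\bibitem{BLRSSW15}
P.~Bille, G.~M. Landau, R.~Raman, K.~Sadakane, S.~R. Satti and O.~Weimann.
Random access to grammar-compressed strings and trees.
\emph{SIAM Journal on Computing}, 44(3):513--539, 2015.

\bibitem{BG26}
I.~Boneh and P.~Gawrychowski.
Random access to LZ-End: Faster and deterministic.
arXiv:2607.14923, 2026.

\bibitem{CLGNPU26}
F.~Cicalese, Zs.~Lipt\'ak, T.~Gagie, G.~Navarro, N.~Prezza and C.~Urbina.
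Incongruity-sensitive access to highly compressed strings.
arXiv:2602.04523, 2026. Conference version in \emph{Proc.\ ESA}, LIPIcs 388, article 125, 2026. Our numbering and our description of the proof refer to the arXiv version.

\bibitem{DK26}
A.~Duyster and T.~Kociumaka.
Random access in grammar-compressed strings: Optimal trade-offs in almost all parameter regimes.
In \emph{Proc.\ ICALP}, LIPIcs 374, article 86, 2026. arXiv:2602.10864.

\bibitem{FKS84}
M.~L. Fredman, J.~Koml\'os and E.~Szemer\'edi.
Storing a sparse table with $O(1)$ worst case access time.
\emph{Journal of the ACM}, 31(3):538--544, 1984.

\bibitem{GJL21}
M.~Ganardi, A.~Je\.z and M.~Lohrey.
Balancing straight-line programs.
\emph{Journal of the ACM}, 68(4), 2021.

\bibitem{GM59}
E.~N. Gilbert and E.~F. Moore.
Variable-length binary encodings.
\emph{Bell System Technical Journal}, 38(4):933--967, 1959.

\bibitem{KS22}
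D.~Kempa and B.~Saha.
An upper bound and linear-space queries on the LZ-End parsing.
In \emph{Proc.\ SODA}, 2022.

\bibitem{LMN24}
Zs.~Lipt\'ak, F.~Masillo and G.~Navarro.
BAT-LZ out of hell.
In \emph{Proc.\ CPM}, 2024.

\bibitem{Mir97}
B.~Mirtich.
Efficient algorithms for two-phase collision detection.
Technical Report TR-97-23, Mitsubishi Electric Research Laboratory, 1997.

\bibitem{VY13}
E.~Verbin and W.~Yu.
Data structure lower bounds on random access to grammar-compressed strings.
In \emph{Proc.\ CPM}, 2013.

\bibitem{WVTP01}
M.~Waldvogel, G.~Varghese, J.~Turner and B.~Plattner.
Scalable high-speed prefix matching.
\emph{ACM Transactions on Computer Systems}, 19(4):440--482, 2001.

\end{thebibliography}

\end{document}
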